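\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label={\rm(\arabic*)},itemsep=1pt}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\Alph{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\SCM}{\mathsf{SCM}}
\newcommand{\KK}{\Bbbk}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
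\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\oc}{{\vec{c}}}
\newcommand{\ox}{{\vec{x}}}
\newcommand{\oy}{{\vec{y}}}

\title{Special Cohen--Macaulay modules and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short and elementary proof of the Iyama--Wemyss
classification of special Cohen--Macaulay modules over the Veronese subrings
$S^{\ox}$ of the coordinate ring of a weighted projective line. Partial
fractions on $\bP^1$ turn the condition $\Ext^1(X,S^{\ox})=0$ into a lifting
property. This one property splits every graded special module into modules of
rank one, and decides which modules of rank one occur. A $\Tor$ computation then
removes the grading. The proof uses no resolution of singularities, no
Auslander--Reiten duality and no earlier classification of special modules. It
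works in any characteristic, and gives explicit generators for each module.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Overview}
A maximal Cohen--Macaulay (CM) module $X$ over a normal surface singularity $R$
is \emph{special} if $\Ext^1_R(X,R)=0$; for this form of the definition, see
\cite[2.7]{IW1}. When $R$ is complete local and rational, Wunram \cite{W2}
matched the non-free indecomposable special CM modules with the exceptional
curves of the minimal resolution. His theorem counts the modules, and writing
them down is a separate problem. Iyama and Wemyss \cite{IW2} solved it for a
large class of singularities with star shaped dual graph, namely Veronese
subrings of the coordinate ring of a Geigle--Lenzing weighted projective line
\cite{GL}.

They give two proofs. The first \cite[3.18]{IW2} builds the minimal resolution
from the total space of a line bundle on the weighted projective line, uses
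tilting to show that the fundamental cycle is reduced, and then applies both
Wunram's correspondence and his classification for cyclic quotients \cite{W1}.
The second \cite[4.15]{IW2} finds the graded special modules of rank one by a
change of parameters, an equivalence of categories, Auslander--Reiten duality
and a theorem of Ito \cite{I}. It returns to the geometry of the first proof in
order to exclude higher rank. Wunram's correspondence is now available in any
characteristic (see \cite[\S3]{U}, which builds on \cite[\S3.5]{VdB}), again by
working on the resolution.

Our purpose is to deduce the classification, in all ranks, directly from the
vanishing of $\Ext^1$. Nothing from \cite{IW2} is assumed, and the only input is
textbook commutative and homological algebra.

\subsection{The Classification}\label{intro statement}
Fix $n\geq0$, integers $p_1,\dots,p_n\geq2$, and distinct points
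$\lambda_1,\dots,\lambda_n\in\bP^1$, cut out by linear forms
$\ell_1,\dots,\ell_n\in\KK[t_0,t_1]$. Let $\bL$ be the abelian group with
generators $\ox_1,\dots,\ox_n,\oc$ and relations $p_i\ox_i=\oc$. It has rank one,
and is partially ordered by the monoid $\bL_+$ which these generators span. Every
element has a unique \emph{normal form} $\sum a_i\ox_i+a\oc$ with
$0\leq a_i<p_i$, and lies in $\bL_+$ exactly when $a\geq0$. The ring
\[
S:=\KK[t_0,t_1,x_1,\dots,x_n]/(x_i^{p_i}-\ell_i\mid 1\leq i\leq n)
\]
is $\bL$-graded, with $\deg x_i=\ox_i$ and $\deg t_0=\deg t_1=\oc$. For
$\ox,\oy\in\bL$ put
\[
S^{\ox}:=\bigoplus_{m\in\bZ}S_{m\ox},\qquad
S(\oy)^{\ox}:=\bigoplus_{m\in\bZ}S_{\oy+m\ox}.
\]
Given integers $0<b<p$, let $\frac pb=[\alpha_1,\dots,\alpha_s]$ be the
Hirzebruch--Jung continued fraction, so that all $\alpha_t\geq2$. The recursion
$i_0=p$, $i_1=b$, $i_{t+1}=\alpha_ti_t-i_{t-1}$ produces the \emph{$i$-series}
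$i_0>i_1>\dots>i_{s+1}=0$. Write $I(p,b)$ for the set of its terms, and put
$I(p,p):=\emptyset$.

\begin{thm}[{=\ref{main}; Iyama--Wemyss \cite[1.7, 4.15]{IW2}}]\label{main intro}
Let $\ox=\sum_{i=1}^na_i\ox_i+a\oc$ be in normal form, with $\ox\in\bL_+$ and
$\ox\notin[0,\oc\,]$. Consider the modules
\begin{equation}\label{list}
S^{\ox},\qquad S(\oc)^{\ox},\qquad
S(u\ox_j)^{\ox}\quad\text{for }1\leq j\leq n\text{ and }u\in I(p_j,p_j-a_j).
\end{equation}
\begin{enumerate}
\item Up to degree shift, these are exactly the indecomposable $\bZ$-graded
special CM $S^{\ox}$-modules.
\item The category $\SCM S^{\ox}$ of all special CM $S^{\ox}$-modules, graded or
not, is their additive closure.
\end{enumerate}
\end{thm}

If some $a_j\neq0$, then the first two modules in \eqref{list} are the cases
$u=0$ and $u=p_j$ of the third. We name them separately in order to cover
$\ox=a\oc$. The proof also gives generators for all these modules, see
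\ref{generators}, which extends the calculation for $\ox=\sum\ox_i$ in
\cite[5.4]{IW2}. The other results of \cite{IW2}, such as the description of the
dual graph, are neither used nor reproved here.

\subsection{The Method, and Earlier Work}
Following Pinkham \cite{P} and Demazure \cite{D}, we view $R=S^{\ox}$ as the
subring of $Q=\KK(\bP^1)[T^{\pm1}]$ cut out by one valuation for each point of
$\bP^1$. By partial fractions, elements of $Q$ of non-negative degree can have
arbitrary polar parts. If $X$ is special, then every map $X\to Q/R$ lifts to $Q$,
and so \emph{maps} $X\to Q$ can also be built with prescribed polar parts. This is
\ref{lifting}, and it is the key point of the paper. It gives the constraint on
$u$ in \ref{rank one}, and it gives the retractions which split off a summand of
rank one in \ref{splitting}. The grading is removed by the following general fact.

\begin{prop}[{=\ref{ungraded}}]
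If a graded special CM $R$-module $N$ has $R$ as a summand, and $\add N$ contains
every graded special CM module, then $\add N=\SCM R$.
\end{prop}

Several ingredients have precedents. Splitting off the line spanned by a section
of lowest degree is modelled on Grothendieck's argument for bundles on $\bP^1$
\cite{G}. That special modules of rank one have two generators goes back to
Wunram \cite{W1,W2}; see also \cite[3.6]{IW1}. Lemma \ref{records} is the
classical best approximation property of continued fractions, and takes the place
of \cite[3.7]{I} and \cite[2.21]{IW2}. Proposition \ref{ungraded} is an analogue
for special modules of a theorem of Auslander and Reiten \cite{AR} on graded rings
of finite CM type. Its proof combines universal extensions, as used in
\cite{W2,VdB}, with Auslander's way of resolving modules over an endomorphism
ring, as used in \cite[2.11]{IW1}.

\medskip\noindent
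\textbf{Conventions.} The field $\KK$ is algebraically closed, of any
characteristic. CM modules are finitely generated, graded means $\bZ$-graded, and
$fg$ means $g$ followed by $f$. We write $X^*:=\Hom_R(X,R)$, and $\add N$ for the
summands of finite direct sums of copies of $N$. Over a noetherian normal domain
of dimension two the CM modules are the reflexive modules \cite[1.4.1]{BH}. By the
depth lemma, they include all duals of finitely generated modules, and they are
closed under kernels and extensions.

\section{Preliminaries}

\subsection{Notation}
From now on $\ox$ is as in \ref{main intro}, and $R:=S^{\ox}$. Since $S$ is free
over $\KK[t_0,t_1]$ on the products $\prod x_i^{r_i}$ with $0\leq r_i<p_i$, for
$\oy=\sum r_i\ox_i+r\oc$ in normal form we have
\begin{equation}\label{pieces}
S_{\oy}=x_1^{r_1}\cdots x_n^{r_n}\cdot\KK[t_0,t_1]_r.
\end{equation}
Thus $S_{\oy}\neq0$ if and only if $\oy\in\bL_+$. Freeness also shows that $S$
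embeds in the ring $S'$ obtained by inverting all non-zero forms in $t_0,t_1$.
Each $x_i$ is a unit of $S'$, and $S'_0$ is the function field $K$ of $\bP^1$.

\begin{notation}
We attach the following data to $\ox$.
\begin{enumerate}
\item Choose one further point $\lambda_0\in\bP^1$, cut out by $\ell_0$ say, and
set $x_0:=\ell_0$, $\ox_0:=\oc$, $p_0:=1$ and $a_0:=a$. Then
$T:=\prod_{i=0}^nx_i^{a_i}$ lies in $R_1$, and
\[
Q:=\bigoplus_{m\in\bZ}S'_{m\ox}=K[T^{\pm1}].
\]
\item For $\lambda\in\bP^1$, put $(p_\lambda,a_\lambda):=(p_i,a_i)$ if
$\lambda=\lambda_i$ with $0\leq i\leq n$, and $(p_\lambda,a_\lambda):=(1,0)$
otherwise. The set $\Sigma:=\{\lambda\mid a_\lambda>0\}$ is finite and non-empty.
\item On homogeneous elements of $Q$ define
\[
v_\lambda(fT^m):=p_\lambda\ord_\lambda(f)+a_\lambda m\qquad(f\in K),
\]
and call $-v_\lambda$ the \emph{pole order} at $\lambda$. The homogeneous elements
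with $v_\lambda\geq0$ span a subring $A_\lambda$ of $Q$.
\item For $u\geq0$, let $L(\lambda,u)$ be the span of the homogeneous $h\in Q$ with
$v_\lambda(h)\geq-u$ and $v_\mu(h)\geq0$ for all $\mu\neq\lambda$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{setup}
For $0\leq j\leq n$ and $u\geq0$, the following hold.
\begin{enumerate}
\item $R=\bigcap_\lambda A_\lambda$, and $S(u\ox_j)^{\ox}=x_j^u\cdot L(\lambda_j,u)$.
\item $R$ is a finitely generated normal domain of dimension two, with $R_{<0}=0$
and $R_0=\KK$, and is regular away from $\m:=R_{>0}$. Inverting its non-zero
homogeneous elements gives $Q$, and $L(\lambda_j,u)$ is a finitely generated
$R$-module of rank one.
\item If $u\leq p_j$, then $L(\lambda_j,u)_{<0}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f\in K$ and $b_0,\dots,b_n\in\bZ$, and write $b_i=k_ip_i+r_i$ with
$0\leq r_i<p_i$. By \eqref{pieces}, $f\prod x_i^{b_i}$ lies in $S$ if and only if
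$f\prod\ell_i^{k_i}$ is a polynomial. This says that
$p_i\ord_{\lambda_i}(f)+b_i\geq0$ for $0\leq i\leq n$, and that $f$ is regular at
all other points. Apply this to $fT^m$ and to $x_j^ufT^m$.

(2) As $0\neq\ox\in\bL_+$, we have $R_{<0}=0$ and $R_0=\KK$, and $\bZ\ox$ has
finite index in $\bL$. So each homogeneous element of $S$ has a power in $R$. It
follows that $Q$ is the stated localisation, that $S$ is finite over $R$, and
hence that $R$ is finitely generated of dimension two and the modules in (1) are
finite over $R$. Taking the minimum over homogeneous components extends
$v_\lambda$ to a valuation of $K(T)$. Thus by (1), $R$ is the intersection of the
normal domain $Q$ with valuation rings, and so is normal. Its singular locus is
therefore finite. Being stable under $\KK^\times$, it is contained in $\{\m\}$.

(3) If $S_{u\ox_j-m\ox}\neq0$ with $m\geq1$, then
$\ox\leq m\ox\leq u\ox_j\leq\oc$, contrary to $\ox\notin[0,\oc\,]$.
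\end{proof}

\subsection{Partial Fractions}
For each $\lambda$ choose $z_\lambda\in K$ with a simple pole at $\lambda$ and no
other pole. A \emph{monomial at $\lambda$} is an element $z_\lambda^kT^m$ with
$k,m\geq0$. Its degree is $m$, and its pole order at $\lambda$ is
$p_\lambda k-a_\lambda m$.

\begin{lemma}\label{partial fractions}
With notation as above,
\begin{enumerate}
\item A monomial at $\lambda$ lies in $A_\mu$ for all $\mu\neq\lambda$. In
particular, it lies in $R$ if its pole order is at most zero.
\item For $m\geq0$, the monomials at $\lambda$ of degree $m$ and positive pole
order give a basis of $(Q/A_\lambda)_m$.
\item The map $Q/R\to\bigoplus_\lambda Q/A_\lambda$ is injective, and is bijective
in each degree $m\geq0$.
\item If $\lambda\in\Sigma$, then every integer in $p_\lambda\bZ+a_\lambda\bZ$ is
the pole order of a monomial at $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
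Part (1) holds since $a_\mu\geq0$, and (2) is Laurent expansion in the local
parameter $z_\lambda^{-1}$. In (3), injectivity is \ref{setup}(1), and
surjectivity follows from (1) and (2). For (4), write the integer as
$p_\lambda k-a_\lambda m$, and add a large multiple of $(a_\lambda,p_\lambda)$ to
$(k,m)$.
\end{proof}

\subsection{Continued Fractions and Records}
The $i$-series will enter through the following notion.

\begin{defin}
Fix $\lambda\in\Sigma$. For $m\geq0$, let $w_m$ be the integer in $[1,p_\lambda]$
congruent to $-a_\lambda m$ modulo $p_\lambda$. A \emph{record at $\lambda$} is a
term of $w_0,w_1,w_2,\dots$ which is smaller than all earlier terms.
\end{defin}

Thus $w_m$ is the least positive pole order of a monomial at $\lambda$ of degree
$m$. The first term $w_0=p_\lambda$ is always a record, and when
$\lambda=\lambda_0$ it is the only one.

\begin{lemma}\label{records}
If $1\leq j\leq n$ and $a_j>0$, then the records at $\lambda_j$ are the non-zero
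elements of $I(p_j,p_j-a_j)$.
\end{lemma}
\begin{proof}
Put $p:=p_j$ and $b:=p_j-a_j$, with $\alpha_t$ and $i_t$ as in
\S\ref{intro statement}. Define $m_0=0$, $m_1=1$ and
$m_{t+1}=\alpha_tm_t-m_{t-1}$; this sequence is strictly increasing. Set
$e_t:=(m_t,i_t)$. The vectors $e_0,e_1$ form a basis of the lattice
$\{(m,w)\in\bZ^2\mid w\equiv bm\bmod p\}$. By the recursion so does each pair
$e_t,e_{t+1}$, and $m_{t+1}i_t-m_ti_{t+1}=p$. In particular $w_{m_t}=i_t$ for
$t\leq s$, and every $w_m$ is a positive multiple of $i_s$.

It remains to show that $w_m\geq i_t$ whenever $t<s$ and $0\leq m<m_{t+1}$. Write
$(m,w_m)=\beta e_t+\gamma e_{t+1}$ with $\beta,\gamma\in\bZ$. Then
\[
p(\beta+\gamma)=(i_t-i_{t+1})m+(m_{t+1}-m_t)w_m>0,
\]
so $\beta+\gamma\geq1$. Since $m=(\beta+\gamma)m_{t+1}-\beta(m_{t+1}-m_t)$ is less
than $m_{t+1}$, we have $\beta\geq1$. If $\gamma\geq0$ then clearly $w_m\geq i_t$,
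and if $\gamma<0$ then $w_m=(\beta+\gamma)i_t-\gamma(i_t-i_{t+1})\geq i_t$.
\end{proof}

\section{Graded Special CM Modules}

\subsection{Maps with Prescribed Polar Parts}
Both results of this section rest on the following observation.

\begin{lemma}\label{lifting}
Let $X$ be a graded special CM $R$-module, and for $\lambda\in\bP^1$ let
$\rho_\lambda\colon X\to Q$ be $R$-linear maps of degree $d$, almost all zero.
Suppose that for each homogeneous $\eta\in X$ with $\deg\eta+d<0$, there is
$h\in Q$ such that $h-\rho_\lambda(\eta)\in A_\lambda$ for all $\lambda$. Then
there is an $R$-linear map $\rho\colon X\to Q$ of degree $d$ such that
\[
(\rho-\rho_\lambda)(X)\subseteq A_\lambda\quad\text{for all }\lambda.
\]
\end{lemma}
\begin{proof}
The $\rho_\lambda$ define a map $X\to\bigoplus_\lambda Q/A_\lambda$. Its image lies
in the submodule $Q/R$, in negative degrees by hypothesis and in the other degrees
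by \ref{partial fractions}(3). Since $\Ext^1_R(X,R)=0$, it lifts to a map
$X\to Q$, and we take the component of degree $d$.
\end{proof}

\subsection{Modules of Rank One}
In this subsection we decide when $L(\lambda,u)$ is special. Note that any
$R$-linear map $L(\lambda,u)\to Q$ is multiplication by its value at $1$.

\begin{prop}\label{rank one}
Let $\lambda\in\Sigma$, let $u\in p_\lambda\bZ+a_\lambda\bZ$ be positive, and
suppose that $L:=L(\lambda,u)$ satisfies $L_{<0}=0$. The following conditions are
equivalent.
\begin{enumerate}
\item $L$ is a special CM module.
\item $u$ is a record at $\lambda$.
\item $L=R+Rg$ for some monomial $g$ at $\lambda$ of pole order $u$.
\end{enumerate}
\end{prop}
\begin{proof}
By \ref{partial fractions} and $L_{<0}=0$, the monomials at $\lambda$ with pole
order in $[1,u]$ give a basis of $L/R$, and some of them have pole order exactly
$u$. Let $m$ be least with $w_m\leq u$, and let $g=z_\lambda^kT^m$ be the monomial
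of pole order $w_m$. Then $L_i=R_i$ for all $i<m$, and $u$ is a record if and only
if $w_m=u$.

(1)$\Rightarrow$(2) Let $\rho_\lambda\colon L\to Q$ be multiplication by $g^{-1}$,
and let $\rho_\mu=0$ for $\mu\neq\lambda$. Since $g^{-1}\in A_\lambda$ and
$L_{<m}\subseteq R$, the hypothesis of \ref{lifting} holds with $d=-m$ and $h=0$.
The resulting map $\rho$ is multiplication by some $c\in Q_{-m}$. Evaluating at
$1$ shows that $c$ lies in every $A_\mu$, including $A_\lambda$, so
$c\in R_{-m}\subseteq\KK$. Evaluating at $g$ gives $cg-1\in A_\lambda$, and so
$c=0$. Hence $g^{-1}L\subseteq A_\lambda$. As $L$ contains an element of pole
order $u$, this forces $w_m=u$.

(2)$\Rightarrow$(3) Here $u=w_m\leq p_\lambda$. Let $g'=z_\lambda^{k'}T^{m'}$ have
pole order $w'\in[1,u]$. Then $m'\geq m$, and
\[
p_\lambda(k'-k)=w'-u+a_\lambda(m'-m)>-p_\lambda,
\]
so $k'\geq k$. Thus $g'/g$ is a monomial at $\lambda$ of pole order $w'-u\leq0$,
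and therefore lies in $R$.

(3)$\Rightarrow$(1) Let $g$ now be any monomial as in (3). The ideal
$I:=\{r\in R\mid rg\in R\}$ is spanned by the homogeneous $r\in R$ with
$v_\lambda(r)\geq u$, and there is an exact sequence
\begin{equation}\label{koszul}
0\to I\xrightarrow{\,r\mapsto(-rg,r)\,}R^2
\xrightarrow{\,(r,r')\mapsto r+r'g\,}L\to0.
\end{equation}
Identify $I^*$ with $\{h\in Q\mid hI\subseteq R\}$, which clearly contains $L$.
Now $I$ contains an element with $v_\lambda=u$, by \ref{partial fractions}(4). For
each $\mu\neq\lambda$ it also contains $(z_\mu^{a_\mu}T^{p_\mu})^u$, which has
$v_\mu=0$ and $v_\lambda\geq a_\lambda p_\mu u\geq u$. Hence $I^*=L$, and in
particular $L$ is CM. Dualising \eqref{koszul} gives
$\Ext^1_R(L,R)=I^*/(Rg+R)=0$.
\end{proof}

\subsection{Splitting in Arbitrary Rank}
We next split off a summand, by examining the elements of lowest degree.

\begin{thm}\label{splitting}
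Every graded special CM $R$-module is a direct sum of degree shifts of $R$ and of
modules $L(\lambda,u)$, where $\lambda\in\Sigma$ and $u$ is a record at $\lambda$.
\end{thm}
\begin{proof}
Let $X\neq0$ be graded and special. By induction on the rank, it is enough to find
one graded summand of the stated form. Shift so that $X_{<0}=0\neq X_0$. For
$\lambda\in\Sigma$ and $0\neq\xi\in X_0$, set
\[
u_\lambda(\xi):=\min\{v_\lambda(\phi(\xi))\mid\phi\in X^*\text{ homogeneous}\}.
\]
This is a non-negative integer, since $X$ is reflexive. If $\phi$ attains the
minimum, then $\phi/\phi(\xi)\colon X\to Q$ has degree zero and sends $\xi$ to $1$,
and its homogeneous values have pole order at most $u_\lambda(\xi)$ at $\lambda$.

\smallskip
(a) Suppose that $u:=u_\lambda(\xi)>0$ for some $\lambda$ and $\xi$, and put
$L:=L(\lambda,u)$. Note that $u\in p_\lambda\bZ+a_\lambda\bZ$, so
$L\not\subseteq A_\lambda$ by \ref{partial fractions}(4). By the definition of $u$
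we have $L\cdot\phi(\xi)\subseteq R$ for all $\phi\in X^*$. Hence $h\mapsto h\xi$
is an injection $\iota\colon L\to X^{**}=X$ of degree zero, and so $L_{<0}=0$.

Apply \ref{lifting} with $d=0$, taking $\rho_\lambda=\phi/\phi(\xi)$ as above and
$\rho_\mu=0$ for $\mu\neq\lambda$; the hypothesis is vacuous. The resulting map
$\rho$ takes values in $L$, and $\rho\iota$ is multiplication by $c:=\rho(\xi)$.
Since $c-1\in A_\lambda$, and $c\in A_\mu$ for $\mu\neq\lambda$, we have
$c\in R_0=\KK$. Moreover
\[
(c-1)L=(\rho-\rho_\lambda)(\iota L)\subseteq A_\lambda,
\]
so $c=1$. Thus $L$ is a summand of $X$. In particular $L$ is special, and $u$ is a
record by \ref{rank one}.

\smallskip
(b) Suppose instead that every $u_\lambda(\xi)$ is zero, and fix a non-zero linear
form $\theta\colon X_0\to\KK$. For $\lambda\in\Sigma$, the $R$-linear maps
$X\to A_\lambda$ of degree zero form a module $\Phi$ over the local ring
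$\cO:=(A_\lambda)_0=\cO_{\bP^1,\lambda}$. Consider the restriction map
\[
\Phi\to\Hom_\KK(X_0,\cO).
\]
Each non-zero $\xi\in X_0$ is sent to $1$ by some element of $\Phi$. So, modulo
the maximal ideal of $\cO$, the image is a space of linear forms on $X_0$ with no
common non-trivial zero, and is therefore all of $\Hom_\KK(X_0,\KK)$. By
Nakayama's lemma the restriction map is surjective. Choose $\sigma_\lambda\in\Phi$
extending $\theta$.

Apply \ref{lifting} with $d=-1$, taking $\rho_\lambda=T^{-1}\sigma_\lambda$ for
$\lambda\in\Sigma$ and $\rho_\lambda=0$ otherwise. The hypothesis concerns only
$\xi\in X_0$, where it holds with $h=\theta(\xi)T^{-1}$, because
$T^{-1}\in A_\lambda$ for $\lambda\notin\Sigma$. For the resulting map $\rho$, the
image of $T\rho$ lies in every $A_\lambda$, and so in $R$. For $\xi\in X_0$, the
element $\rho(\xi)-\theta(\xi)T^{-1}$ also lies in every $A_\lambda$, and so in
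$R_{-1}=0$. Thus $T\rho\colon X\to R$ extends $\theta$. It is therefore
surjective, and $R$ is a summand of $X$.
\end{proof}

\section{Forgetting the Grading}

\subsection{A General Result}
In this subsection we use only the properties of $R$ given in the first sentence
of \ref{setup}(2).

\begin{prop}\label{ungraded}
Let $N$ be a graded special CM $R$-module with $R$ as a summand. If $\add N$
contains every graded special CM module, then $\add N=\SCM R$.
\end{prop}
\begin{proof}
Let $X\in\SCM R$. Put $\Gamma:=\End_R(N)$, let $e\in\Gamma$ be a projection onto
$R$, and consider the left $\Gamma$-module $P:=\Hom_R(X,N)$. It suffices to show
that $P$ is projective. For then $X^*=eP$ lies in $\add(e\Gamma)=\add N^*$, and
dualising gives $X\in\add N$.

Let $J\subseteq\Gamma$ be the preimage of the radical of the finite dimensional
algebra $\Gamma/\m\Gamma$. It is stable under $\KK^\times$, and hence homogeneous.
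Homogeneous generators of $J$ as a right ideal give a map $f\colon N^r\to N$, whose
kernel $Z$ is a graded CM module. In turn, homogeneous generators of
$\Ext^1_R(Z,R)$ give a graded extension
\[
0\to F\to N'\to Z\to0,
\]
with $F$ free and $F^*\to\Ext^1_R(Z,R)$ surjective. Thus $N'$ is graded and
special, so $N'\in\add N$. For every special $Y$, graded or not,
$\Ext^1_R(Y,F)=0$, and so
\begin{equation}\label{three terms}
\Hom_R(Y,N')\to\Hom_R(Y,N^r)\xrightarrow{\,f\,}\Hom_R(Y,N)
\end{equation}
is exact. For $Y=N$ this is the start of a projective resolution of the right
$\Gamma$-module $\Gamma/J$. Applying $-\otimes_\Gamma P$ to it gives
\eqref{three terms} for $Y=X$, since composition
$\Hom_R(N,M)\otimes_\Gamma P\to\Hom_R(X,M)$ is an isomorphism for $M\in\add N$.
Hence $\Tor_1^\Gamma(\Gamma/J,P)=0$.

Projectivity of $P$ can be checked after localising or completing at each maximal
ideal $\n$ of $R$. If $\n\neq\m$, then $R_\n$ is regular, so $X_\n$ is free and
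$P_\n$ is a sum of copies of the projective module $(\Gamma e)_\n$. At $\m$, the
completion $\widehat\Gamma$ is semiperfect with radical $\widehat J$. If $\Omega$
is the kernel of a projective cover of $\widehat P$, then
$\Omega/\widehat J\Omega\cong
\Tor_1^{\widehat\Gamma}(\widehat\Gamma/\widehat J,\widehat P)=0$,
and so $\Omega=0$.
\end{proof}

\subsection{The Classification, with Generators}
Combining the above gives the main result.

\begin{thm}\label{main}
Up to degree shift, the indecomposable graded special CM $R$-modules are those in
\eqref{list}. Their additive closure is $\SCM R$.
\end{thm}
\begin{proof}
Since $\Sigma\neq\emptyset$, by \ref{setup}(1) and \ref{records} the modules in
\eqref{list} are, up to isomorphism and repetition, $R$ together with the
$L(\lambda,u)$ for $\lambda\in\Sigma$ and $u$ a record at $\lambda$. Indeed, at
every $\lambda\in\Sigma$ the first record $u=p_\lambda$ gives $S(\oc)^{\ox}$. Each
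record lies in $[1,p_\lambda]$ and in $p_\lambda\bZ+a_\lambda\bZ$, so these modules
are special by \ref{setup}(3) and \ref{rank one}. They have rank one, and so are
indecomposable. The first statement now follows from \ref{splitting}, and the
second from \ref{ungraded} applied to their direct sum.
\end{proof}

\begin{cor}\label{generators}
Let $\lambda_j\in\Sigma$, let $u$ be a record at $\lambda_j$, and let $m$ be least
with $w_m=u$. For any linear form $\ell$ which does not vanish at $\lambda_j$, the
module $S(u\ox_j)^{\ox}$ is generated by
\[
x_j^u\qquad\text{and}\qquad
\ell^{(u+a_jm)/p_j}\prod_{0\leq i\leq n,\ i\neq j}x_i^{a_im}.
\]
\end{cor}
\begin{proof}
These are $x_j^u$ and $x_j^ug$, where $g$ is the monomial in the proof of
\ref{rank one}(2)$\Rightarrow$(3) for the choice $z_{\lambda_j}=\ell/\ell_j$.
\end{proof}

\begin{example}
Take $(p_1,p_2,p_3)=(2,6,7)$ and $\ox=\ox_1+2\ox_2+4\ox_3$. With records in bold,
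the three sequences $(w_m)$ and the corresponding continued fractions are
\[
\begin{array}{lll}
\lambda_1:&\mathbf2,\mathbf1,2,\dots&\frac21=[2],\\[2pt]
\lambda_2:&\mathbf6,\mathbf4,\mathbf2,6,\dots&\frac64=[2,2],\\[2pt]
\lambda_3:&\mathbf7,\mathbf3,6,\mathbf2,5,\mathbf1,4,7,\dots\quad&\frac73=[3,2,2].
\end{array}
\]
So $\SCM S^{\ox}$ is the additive closure of the $S(\oy)^{\ox}$ for
$\oy=0,\ \oc,\ \ox_1,\ 4\ox_2,\ 2\ox_2,\ 3\ox_3,\ 2\ox_3,\ \ox_3$. The record $2$
at $\lambda_3$ occurs at $m=3$, so taking $\ell=\ell_1=x_1^2$ in \ref{generators}
shows that $S(2\ox_3)^{\ox}$ is generated by $x_3^2$ and $x_1^7x_2^6$.
\end{example}

\end{document}
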